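\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Op}{\operatorname{OP}^W}
\newcommand{\Err}{\operatorname{Err}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Error of the Quantum Random Batch Method]{A Short Proof, and a Correction,\\
of the Error Estimate for the\\ Quantum Random Batch Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golse, Jin and Paul stated an $O(\Dt)$ error estimate for the random batch
approximation of $N$-body quantum dynamics, uniform in $N$ and $\hbar$, for potentials
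whose Fourier transform has two finite moments. We show by a four-particle example that
their inequality is false as stated: one term is missing. We give a short proof of the
inequality with this term restored, under the same hypotheses and in the same norm.
The resulting error is $O(\Dt)$ with three moments and $o(\sqrt{\Dt})$ with two, and the
example shows that the added term has the right order. The proof uses one commutator
identity and the Duhamel formula, each of them twice.
\end{abstract}

\keywords{Time-dependent Schr\"odinger equations, Random batch method, Commutator
estimates, Weak error}

\subjclass{82C10, 82C22 (65M75)}

\maketitle

\section{Introduction}

Let $N\ge2$ be even. The evolution of $N$ quantum particles in $\bR^d$ with an even pair
potential $V$, in the mean-field scaling, is generated by
\[
\cH_N:=-\tfrac12\hbar^2\sum_{m=1}^N\Delta_{x_m}+\tfrac1{N-1}\sum_{m<n}V(x_m-x_n)\,.
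\]
The random batch method keeps only $N/2$ of the interaction terms at a time. Fix a time
step $\Dt>0$. On each interval $[(j-1)\Dt,j\Dt)$, split the particles into pairs,
uniformly at random and independently of the other intervals. Set $\bT_t(m,n)=1$ if $m$
and $n$ form a pair at time $t$, and $\bT_t(m,n)=0$ otherwise. The method replaces $\cH_N$
with
\[
\cH_N(t):=-\tfrac12\hbar^2\sum_{m=1}^N\Delta_{x_m}+\sum_{m<n}\bT_t(m,n)V(x_m-x_n)\,.
\]
The partner of a given particle is uniformly distributed among the $N-1$ others, so
that $\bE\cH_N(t)=\cH_N$. One asks for a bound on the error which involves

(a) neither the number $N$ of particles,

(b) nor the Planck constant $\hbar\in(0,1]$.

Such a bound, of order $\Dt$, is the main theorem of Golse, Jin and Paul
\cite[Theorem~2.1]{GJP}.\footnote{All references to \cite{GJP} are to the arXiv text of
December 2019. We have not compared it with the journal version.}
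Our purpose is to give a simpler proof. The statement itself has to be corrected,
however: \emph{under the hypotheses of \cite{GJP}, the error need not be of order $\Dt$}
(Proposition~\ref{P-Ex}). What we prove is the inequality of \cite{GJP} with one
additional term, for the same potentials and initial states and in the same norm
(Theorem~\ref{T-Main}). This term is $O(\Dt)$ as soon as $\hat V$ has a third moment.

Several ingredients come from earlier work. Measuring an observable by the sums of the
norms of its first and second commutators with positions and momenta is the main idea
of \cite{GJP}, and we pass to Wigner functions as is done there. The case $k=0$ of
Lemma~\ref{L-Bracket} and the first inequality of Lemma~\ref{L-Stab} are essentially in
\cite{GJP}, and go back to \cite{GP,BPSS}; we prove them again. Summing one-step errors
along the exact flow is the classical way of bounding a weak error. Jin, Li and Liu, who
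introduced the method for classical particles \cite{JLL1}, argue in this way in
\cite[\S4]{JLL2} for classical systems with $C^4$ forces. Campbell \cite{Campbell} uses
the same cancellation of the first order term for random Hamiltonians, with operator
norm bounds which here would satisfy neither (a) nor (b). Section~\ref{SS-Compare} lists
the parts of the original proof that are no longer needed.

\section{Mathematical Setting and Main Result}

Let $\fH:=L^2(\bR^d)$ and $\fH_N:=\fH^{\otimes N}$. Let $R^{in}$ be a density operator on
$\fH_N$, that is, a nonnegative operator of trace $1$. Its exact and random batch
evolutions are defined by
\[
i\hbar\partial_tR=[\cH_N,R]\,,\qquad
i\hbar\partial_t\widetilde R=[\cH_N(t),\widetilde R]\,,\qquad
R(0)=\widetilde R(0)=R^{in}.
\]
If $A$ is a bounded operator on $\fH$, we write $J_mA$ for $A$ acting on the $m$th factor
of $\fH_N$. A density operator $S$ on $\fH_N$ has a single-particle reduction $S_\one$,
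defined by
\[
\Tr_{\fH}(S_\one A)=\frac1N\sum_{m=1}^N\Tr_{\fH_N}(S\,J_mA)\,.
\]
The Wigner function of a Hilbert--Schmidt operator $S$ on $\fH$ with kernel $s$ is
\[
W_\hbar[S](x,\xi):=\tfrac1{(2\pi)^d}\int_{\bR^d}
s(x+\tfrac12\hbar y,x-\tfrac12\hbar y)e^{-i\xi\cdot y}dy\,,
\]
an element of $L^2(\bR^{2d})$. As in \cite{GJP}, $|||f|||_{-M}$ is the supremum of
$|\iint f\bar a\,dxd\xi|$ over the $a\in C_c(\bR^{2d})$ such that
\begin{equation}\label{Test}
\|\partial_x^\alpha\partial_\xi^\beta a\|_{L^\infty}\le1
\quad\text{whenever }|\alpha|,|\beta|\le M\text{ and }|\alpha|+|\beta|>0\,.
\end{equation}
The quantity to be estimated is
\[
\Err(t):=|||W_\hbar[\bE\widetilde R_\one(t)]-W_\hbar[R_\one(t)]|||_{-[d/2]-3}\,.
\]
The hypothesis of \cite{GJP} on the potential is that
\begin{equation}\label{Hyp}
V\in C_0(\bR^d)\text{ is real and even,}\qquad
\int_{\bR^d}(1+|\omega|^2)|\hat V(\omega)|\,d\omega<\infty\,.
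\end{equation}
Write $d\mu_V:=(2\pi)^{-d}|\hat V(\omega)|\,d\omega$, and set
\begin{gather*}
\Lambda:=\int(|\omega^1|+\dots+|\omega^d|)\,d\mu_V\,,\qquad
L:=\int|\omega|^2d\mu_V\,,\qquad \kappa:=\max(1,2\sqrt dL)\,,\\
\rho_V(\eps):=\int\min(|\omega|,\eps|\omega|^3)\,d\mu_V\,.
\end{gather*}

\begin{Thm}\label{T-Main}
There is a constant $C_d$, depending only on $d$, with the following property. For every
$V$ satisfying \eqref{Hyp}, every even $N\ge2$, every $\hbar\in(0,1]$, every density
operator $R^{in}$ on $\fH_N$ and all $t,\Dt>0$,
\begin{equation}\label{Main}
\Err(t)\le C_d\,te^{2\kappa t}
\big(\Lambda(\Lambda+L)\Dt+\rho_V(t\Lambda^2\Dt)\big)\,.
\end{equation}
In particular, if $L_3:=\int|\omega|^3d\mu_V<\infty$, then
\begin{equation}\label{Main3}
\Err(t)\le C_d\,\Dt\;te^{2\kappa t}\Lambda\,(\Lambda+L+t\Lambda L_3)\,.
\end{equation}
\end{Thm}

With $\kappa_0:=\max(1,\sqrt dL)$, the inequality stated in \cite{GJP} under \eqref{Hyp} is
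\begin{equation}\label{Printed}
\Err(t)\le2\gamma_d\Dt\,e^{6\kappa_0t}\Lambda
\big(2+3t\Lambda\max(1,\Dt)+4\sqrt dLt\Dt\big)
\end{equation}
for some $\gamma_d$ depending only on $d$. Since $\kappa\le2\kappa_0$ and
$tL\le e^{2\kappa_0t}$, the first term in \eqref{Main} is at most
$C_d\Dt\,e^{6\kappa_0t}\Lambda(1+t\Lambda)$. Thus \eqref{Main} gives \eqref{Printed} up to
the term containing $\rho_V$, which cannot be dropped by Proposition~\ref{P-Ex}.

For $1\le\nu\le2$, one has $\rho_V(\eps)\le\eps^{\nu/2}\int|\omega|^{1+\nu}d\mu_V$. The
case $\nu=2$ gives \eqref{Main3}. The case $\nu=1$ and dominated convergence show that,
under \eqref{Hyp} alone, the error is $o(\sqrt{\Dt})$ uniformly in $N$, $\hbar$ and
$R^{in}$.

\section{Proof of Theorem \ref{T-Main}}

We work with observables. The first three steps treat the case where $\hat V$ has compact
support, the fourth removes this restriction, and the fifth returns to Wigner functions.

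\subsection{Brackets with a pair potential}

Set $\{K,B\}:=\frac i\hbar[K,B]$ and $p_m:=-i\hbar\nabla_{x_m}$. The letters
$\delta,\delta',\delta_1,\ldots$ run through the $2dN$ derivations
\[
\partial_{x_m^l}:=\{p_m^l,\cdot\}\,,\qquad\partial_{\xi_m^l}:=-\{x_m^l,\cdot\}\,,
\qquad1\le m\le N\,,\quad1\le l\le d\,,
\]
which act on the continuous operators from $\cS(\bR^{dN})$ to $\cS'(\bR^{dN})$. Integrals
of operators are taken in the weak sense. For a bounded operator $B$ on $\fH_N$, put
\[
|B|_1:=\sum_\delta\|\delta B\|\,,\qquad|B|_2:=\sum_\delta|\delta B|_1\,.
\]
In each inequality below, the seminorms of $B$ on the right are assumed finite.

Let $(c_{mn})$ be a symmetric matrix with nonnegative entries, zero diagonal and row sums
equal to $1$, and let
\begin{equation}\label{Ham}
\Phi:=\sum_{m<n}c_{mn}V(x_m-x_n)\,,\qquad H:=\tfrac12\sum_m|p_m|^2+\Phi\,.
\end{equation}
Both $\cH_N$ and $\cH_N(t)$ have this form. Set
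$\lambda_k=\lambda_k(V):=(2\sqrt d)^k\int|\omega|^{k+1}d\mu_V$, so that
$\lambda_0\le\Lambda$ and $\kappa=\max(1,\lambda_1)$.

\begin{Lem}\label{L-Bracket}
Let $b_m:=\sum_l\|\partial_{\xi_m^l}B\|$. For each $k\ge0$ such that $\lambda_k<\infty$,
\[
\sum_{\delta_1,\dots,\delta_k}\|\{\delta_1\cdots\delta_k\Phi,B\}\|
\le\lambda_k\sum_mb_m\le\lambda_k|B|_1\,.
\]
\end{Lem}

\begin{proof}
Let $Y:=\omega\cdot(x_m-x_n)$. The identity
$[e^{iY},B]=i\int_0^1e^{isY}[Y,B]e^{i(1-s)Y}ds$ gives
$\|\{e^{iY},B\}\|\le|\omega|(b_m+b_n)$. Each $\delta$ multiplies $e^{iY}$ by a scalar, and
the moduli of these scalars add up to at most $2\sqrt d|\omega|$. By Fourier inversion,
the left hand side is therefore at most
$\lambda_k\sum_{m<n}c_{mn}(b_m+b_n)=\lambda_k\sum_mb_m$.
\end{proof}

\emph{Until the end of section \ref{SS-Average}, assume that $\hat V$ has compact support.}
Since $\partial_{x_m^l}H=\partial_{x_m^l}\Phi$ and
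$\{\partial_{\xi_m^l}H,B\}=\{p_m^l,B\}=\partial_{x_m^l}B$, the lemma gives the left column of
\begin{align}
\|\{\Phi,B\}\|&\le\Lambda|B|_1\,,&
|\{\Phi,B\}|_1&\le\Lambda|B|_2+\lambda_1|B|_1\,,\label{BrPhi}\\
\sum_\delta\|\{\delta H,B\}\|&\le\kappa|B|_1\,,&
\sum_\delta|\{\delta H,B\}|_1&\le\kappa|B|_2+\lambda_2|B|_1\,.\label{BrH}
\end{align}
For the right column, use the Leibniz rule
$\delta'\{K,B\}=\{K,\delta'B\}+\{\delta'K,B\}$. The first term is bounded by the left
column and the second by the lemma, because $\delta'\delta H$ and $\delta'\delta\Phi$
differ by a scalar.

\subsection{Propagating the two seminorms}

\begin{Lem}\label{L-Stab}
Let $H$ be as in \eqref{Ham}, and let $P_tB:=e^{itH/\hbar}Be^{-itH/\hbar}$. For $t\ge0$,
\[
|P_tB|_1\le e^{\kappa t}|B|_1\,,\qquad
|P_tB|_2\le e^{2\kappa t}\big(|B|_2+t\lambda_2|B|_1\big)\,.
\]
\end{Lem}

\begin{proof}
All the derivatives of $\Phi$ are bounded, so $e^{itH/\hbar}$ is a differentiable group
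on $\cS(\bR^{dN})$. Differentiating $P_{t-s}\delta P_sB$ in $s$, we obtain
\begin{equation}\label{Ident}
\delta P_tB=P_t\delta B+\int_0^tP_{t-s}\{\delta H,P_sB\}\,ds\,.
\end{equation}
Take the operator norm of \eqref{Ident} and sum over $\delta$. By \eqref{BrH},
\[
|P_tB|_1\le|B|_1+\kappa\int_0^t|P_sB|_1\,ds\,,
\]
and Gronwall's lemma gives the first inequality. Now take the seminorm $|\cdot|_1$ of
\eqref{Ident} and sum over $\delta$. By the first inequality and \eqref{BrH},
\[
|P_tB|_2\le e^{\kappa t}|B|_2+\int_0^te^{\kappa(t-s)}
\big(\kappa|P_sB|_2+\lambda_2e^{\kappa s}|B|_1\big)\,ds\,,
\]
and Gronwall's lemma for $e^{-\kappa t}|P_tB|_2$ gives the second.

Gronwall's lemma needs these seminorms to be locally bounded in $t$, and this is also
visible on \eqref{Ident}. If $\delta=\partial_{x_m^l}$, then $\delta H$ and its derivatives
are bounded functions, so the right hand side is locally bounded in norm. If
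$\delta=\partial_{\xi_m^l}$, the bracket equals $\partial_{x_m^l}P_sB$, which has just been
treated. Once the first inequality is known, the same two cases apply with $|\cdot|_1$
in place of the norm.
\end{proof}

\subsection{Averaging over the batches}\label{SS-Average}

Fix $t>0$, and set $\ell:=\lceil t/\Dt\rceil$, $t_j:=\min(j\Dt,t)$ and
$h_j:=t_j-t_{j-1}$. From now on $P_s$ is the flow of $\cH_N$ on observables. On the $j$th
step, write $\cH_N(s)=\cH_N+G_j$, and let $Q^j_s$ be the flow of this Hamiltonian. The
$G_j$ are independent and centered. Each is a difference of two potentials of the form
\eqref{Ham}, so it satisfies \eqref{BrPhi} with an extra factor $2$. With
$\widetilde P_t:=Q^1_{h_1}\cdots Q^\ell_{h_\ell}$, we have
\begin{equation}\label{Dual}
\Tr\big((\bE\widetilde R(t)-R(t))B\big)=\Tr\big(R^{in}(\bE\widetilde P_tB-P_tB)\big)
\end{equation}
and
\begin{equation}\label{Tele}
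\widetilde P_tB-P_tB=\sum_{j=1}^\ell Q^1_{h_1}\cdots Q^{j-1}_{h_{j-1}}
\big(Q^j_{h_j}-P_{h_j}\big)P_{t-t_j}B\,.
\end{equation}
For a bounded operator $K$, the Duhamel formula and its first iterate read
\begin{align}
(Q^j_h-P_h)K&=\int_0^hQ^j_{h-s}\{G_j,P_sK\}\,ds\label{Duh1}\\
&=\int_0^hP_{h-s}\{G_j,P_sK\}\,ds\label{Duh2}\\
&\quad+\int_0^h\!\!\int_0^{h-s}Q^j_{h-s-r}\{G_j,P_r\{G_j,P_sK\}\}\,dr\,ds\,.\notag
\end{align}
Insert \eqref{Duh2} in \eqref{Tele}. The single integral is linear in $G_j$, and the
factors in front of it depend only on $G_1,\dots,G_{j-1}$. Its contribution therefore
has expectation zero. In the double integral put $u:=t-t_j+s$, so that $u+r\le t$. By
\eqref{BrPhi} and Lemma~\ref{L-Stab},
\begin{align*}
\|\{G_j,P_r\{G_j,P_uB\}\}\|&\le2\Lambda e^{\kappa r}|\{G_j,P_uB\}|_1\\
&\le4\Lambda e^{\kappa r}\big(\Lambda|P_uB|_2+\lambda_1|P_uB|_1\big)\\
&\le4\Lambda e^{2\kappa t}\big(\Lambda|B|_2+(\lambda_1+t\Lambda\lambda_2)|B|_1\big)\,.
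\end{align*}
The flows $Q^j$ preserve the operator norm, and the domains of integration have total
area $\frac12\sum_jh_j^2\le\frac12t\Dt$. Hence, with $\eps:=t\Lambda^2\Dt$,
\begin{equation}\label{Smooth}
\|\bE\widetilde P_tB-P_tB\|\le2te^{2\kappa t}
\big(\Lambda^2\Dt\,|B|_2+(\Lambda\lambda_1\Dt+\eps\lambda_2)|B|_1\big)\,.
\end{equation}

\subsection{Restoring the high frequencies of $V$}\label{SS-Cut}

Now let $V$ be any potential satisfying \eqref{Hyp}. We may assume that $V\ne0$, so that
$\eps:=t\Lambda^2\Dt>0$. Write $V=V^\flat+V^\sharp$, where $\widehat{V^\flat}$ is the
restriction of $\hat V$ to the ball $\eps|\omega|^2\le1$. The constants $\Lambda$,
$\lambda_1$, $\kappa$ of $V^\flat$ do not exceed those of $V$. So \eqref{Smooth} holds for
the flows $P^\flat_t$, $\widetilde P^\flat_t$ built from $V^\flat$, with
$\lambda_2=\lambda_2(V^\flat)$.

Expand $\widetilde P_tB-\widetilde P^\flat_tB$ as in \eqref{Tele} and \eqref{Duh1}, with
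the flows built from $V^\flat$ on the right, where Lemma~\ref{L-Stab} applies to each of
them. The perturbation is the potential \eqref{Ham} built from $V^\sharp$, so that
Lemma~\ref{L-Bracket} with $k=0$ gives
\[
\|\widetilde P_tB-\widetilde P^\flat_tB\|\le te^{\kappa t}\lambda_0(V^\sharp)|B|_1\,.
\]
The same bound holds for $P_tB-P^\flat_tB$. Since
$\eps\lambda_2(V^\flat)+\lambda_0(V^\sharp)\le4d\rho_V(\eps)$, we conclude that
\begin{equation}\label{General}
\|\bE\widetilde P_tB-P_tB\|\le2te^{2\kappa t}
\Big(\Lambda^2\Dt\,|B|_2+\big(2\sqrt d\Lambda L\Dt+4d\rho_V(\eps)\big)|B|_1\Big)\,.
\end{equation}

\subsection{Testing against Weyl operators}

For $a\in C_c^\infty(\bR^{2d})$, the Weyl operator
\begin{equation}\label{Weyl}
\Op_\hbar[a]:=\tfrac1{(2\pi)^{2d}}\int_{\bR^{2d}}\hat a(\zeta)e^{i\zeta\cdot(x,p)}d\zeta
\end{equation}
satisfies $\Tr(S\Op_\hbar[a])=\iint W_\hbar[S]\,a\,dxd\xi$ for $S$ of trace class. The
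derivations $\partial_{x^l},\partial_{\xi^l}$ act on it by differentiating $a$. We use the
Calder\'on--Vaillancourt theorem in the form due to Boulkhemair \cite{Boul}: there is a
constant $\Gamma_d$, depending only on $d$, such that
\[
\|\Op_\hbar[a]\|\le\Gamma_d\max_{|\alpha|,|\beta|\le[d/2]+1}
\|\partial_x^\alpha\partial_\xi^\beta a\|_{L^\infty}\,,\qquad0<\hbar\le1\,.
\]
(The case $\hbar<1$ follows from the case $\hbar=1$, applied to $a(x,\hbar\xi)$.)

Let $a$ satisfy \eqref{Test} with $M=[d/2]+3$. We may assume that $a$ is smooth, since
mollification preserves \eqref{Test} and converges in $L^2$. For
$B:=\frac1N\sum_mJ_m\Op_\hbar[\bar a]$, we then have $|B|_1\le2d\Gamma_d$ and
$|B|_2\le4d^2\Gamma_d$, because only the $2d$ derivations attached to particle $m$ act on
the $m$th term. Now \eqref{Dual} and \eqref{General} give \eqref{Main}, with
$C_d=16d^2\Gamma_d$. \qed

\section{Remarks on Theorem \ref{T-Main} and its Proof}

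\subsection{The additional term is necessary}

The random batches displace the particles by about $\sqrt{\Dt}$. A force which behaves
like $|y|^\nu$ near an equilibrium turns these centered displacements into a drift of
size $\Dt^{\nu/2}$, and \eqref{Hyp} allows such forces for every $\nu>1$. The next
proposition makes this precise.

\begin{Prop}\label{P-Ex}
Let $d\ge1$, $N=4$ and $1<\nu<2$. There exist a compactly supported potential $V$
satisfying \eqref{Hyp} and $\rho_V(\eps)=O(\eps^{\nu/2})$, permutation invariant initial
states $R^{in}_\hbar$, and constants $c,C>0$, such that
\[
\Err(1)\ge c\,\Dt^{\nu/2}-C\sqrt\hbar\qquad
\text{for all }\Dt\in(0,\tfrac14]\text{ and }\hbar\in(0,1]\,.
\]
\end{Prop}

Taking $\hbar=\Dt^2\to0$, we see that \eqref{Printed} fails, even if its constants are
allowed to depend arbitrarily on $V$. For these potentials, \eqref{Main} gives the exact
order in $\Dt$ of the worst error over $\hbar$ and $R^{in}$.

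\begin{proof}
\emph{The potential.} Choose an odd, compactly supported function $F:\bR\to[-1,1]$, smooth
away from $\pm18$, such that, for $|y|\le1$,
\begin{gather*}
F(3+y)=F(9+y)=-1\,,\qquad F(12+y)=1\,,\\
F(6+y)=F(15+y)=0\,,\qquad F(18+y)=\tfrac12|y|^\nu\,.
\end{gather*}
Then $v(x):=-\int_{-\infty}^xF$ is even and compactly supported. Away from the origin, the
Fourier transform of $|y|^\nu$ is a multiple of $|\omega|^{-1-\nu}$; hence
$\hat v(\omega)=O(|\omega|^{-2-\nu})$. Take $V:=v$ if $d=1$. If $d>1$, take
$V(x):=v(x^1)\theta(x^2,\dots,x^d)$, with $\theta\in C_c^\infty$ real, even and equal to
$1$ near $0$. In both cases $\mu_V(\{|\omega|\ge r\})=O(r^{-1-\nu})$. Summing over dyadic
shells gives \eqref{Hyp} and $\rho_V(\eps)=O(\eps^{\nu/2})$.

\smallskip
\emph{The classical motion.} Put four classical particles at rest on the first coordinate
axis, at $(q_1,q_2,q_3,q_4):=(0,3,12,18)$. Since $\sum_{n\ne m}F(q_m-q_n)=0$ for each $m$,
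this is an equilibrium of the exact Newton equations. Under the random batch Newton
equations, the particles stay on the axis, at positions $q_m+y_m(s)$. For $s\le1$ we have
$|y_m|\le\frac12$ and $|\dot y_m|\le1$, because $|F|\le1$. With $\chi(s):=\bT_s(1,4)$ and
$w:=y_1+y_4$, the equations for particles $1$ and $4$ give
\[
\ddot y_4=\tfrac12\chi\,|w-2y_4|^\nu\,,\qquad\ddot w=\bT_s(1,2)-\bT_s(1,3)\,.
\]
The first equation shows that $0\le y_4(s)\le\dot y_4(1)$ on $[0,1]$. As $2y_4\le1$, we
have $|w|^\nu\le2|w-2y_4|^\nu+4y_4$, and therefore
\begin{equation}\label{Low}
\int_0^1\chi(s)|w(s)|^\nu ds\le8\,\dot y_4(1)\,.
\end{equation}

Fix $s\in[\frac12,1]$ and let $j:=[s/\Dt]$. If $\chi(s)=1$, then $\ddot w$ vanishes on the
step containing $s$, so that $w(s)$ equals
\[
S:=\sum_{i=1}^jg_i\eta_i\,,\qquad g_i:=\int_{(i-1)\Dt}^{i\Dt}(s-r)\,dr\,,
\]
where $\eta_i$ is the value of $\ddot w$ on the $i$th step. The variables
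$\eta_1,\dots,\eta_j,\chi(s)$ are independent, and each $\eta_i$ is uniform on
$\{-1,0,1\}$. Hence $\bE(\chi(s)|w(s)|^\nu)=\frac13\bE|S|^\nu$, and expanding $S^4$ gives
$\bE S^4\le3(\bE S^2)^2$. Since $\frac14\le j\Dt\le1$, we have $\sum_ig_i\ge\frac1{32}$,
and the H\"older and Cauchy--Schwarz inequalities yield
\[
(\bE|S|)^2\ge\frac{(\bE S^2)^3}{\bE S^4}\ge\frac13\bE S^2=\frac29\sum_ig_i^2
\ge\frac2{9j}\Big(\sum_ig_i\Big)^2\ge\frac{2\Dt}{9\cdot32^2}\,.
\]
As $\bE|S|^\nu\ge(\bE|S|)^\nu$, it follows from \eqref{Low} that
$\bE\dot y_4(1)\ge c_0\Dt^{\nu/2}$ for some constant $c_0>0$.

\smallskip
\emph{The classical limit.} This step is a standard Ehrenfest argument (compare
\cite{Hepp}). Let $e_1$ be the first basis vector of $\bR^d$, and let
\[
\Psi:=\prod_{m=1}^4(\pi\hbar)^{-d/4}e^{-|x_m-q_me_1|^2/2\hbar}\,.
\]
Consider either the exact dynamics or one realization of the random one. Let $U(s)$ be
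its propagator, and let $(X_m(s),\Xi_m(s))$ be the corresponding classical trajectory
described above. Set
\[
D(s):=\sum_m\big(\|(x_m-X_m(s))U(s)\Psi\|+\|(p_m-\Xi_m(s))U(s)\Psi\|\big)\,.
\]
Since $V$ and $\nabla V$ are bounded, $U(s)$ preserves the common domain of the positions
and momenta. On this domain, the operators $U(s)^*x_mU(s)$ and $U(s)^*p_mU(s)$ solve the
same Newton equations as $X_m$ and $\Xi_m$. Subtract the two systems, apply the result to
$\Psi$, and use the pointwise bound
\[
|\nabla V(x_m-x_n)-\nabla V(X_m-X_n)|\le L\,(|x_m-X_m|+|x_n-X_n|)\,.
\]
This gives $D(s)\le D(0)+\kappa\int_0^sD$, so that $D(1)\le e^\kappa D(0)=O(\sqrt\hbar)$.
For a self-adjoint $Y$ one has $\|(e^{iY}-1)\psi\|\le\|Y\psi\|$. Taking
$Y=\zeta\cdot(x_m-X_m(1),p_m-\Xi_m(1))$ and using \eqref{Weyl}, we obtain, for each
$a\in C_c^\infty(\bR^{2d})$,
\[
\langle U(1)\Psi|J_m\Op_\hbar[a]|U(1)\Psi\rangle=a(X_m(1),\Xi_m(1))+O(\sqrt\hbar)\,,
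\]
uniformly in $\Dt$ and in the realization.

Choose $a$ real, with $a=\xi^1$ when $|x-18e_1|\le1$ and $|\xi|\le1$, and $a=0$ when
$x^1\le13$. Only the fourth particle contributes to the leading term, so that, for
$R^{in}=|\Psi\rangle\langle\Psi|$,
\[
\Tr\big((\bE\widetilde R_\one(1)-R_\one(1))\Op_\hbar[a]\big)
=\tfrac14\bE\dot y_4(1)+O(\sqrt\hbar)\,.
\]
A fixed positive multiple of $a$ satisfies \eqref{Test}, and the lower bound follows.
Finally, let $R^{in}_\hbar$ be the average of $|\Psi\rangle\langle\Psi|$ over all
relabelings of the particles. This changes neither $R_\one$ nor $\bE\widetilde R_\one$,
because $\cH_N$ and the law of the batches are invariant under relabeling.
\end{proof}

\subsection{Comparison with the original proof}\label{SS-Compare}

In \cite{GJP} the observable follows the random flow. It must then be decoupled from the
current batch by a comparison with the free flow, the commutators of the difference must
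be estimated, and the last time step needs its own argument
\cite[\S\S3.2, 3.3, 3.6]{GJP}. In \eqref{Tele} the observable follows the exact flow.
The first order term is then centered as it stands, and these steps disappear.

The commutators are controlled in \cite[\S\S3.4, 3.5]{GJP} through five families of
evolution equations. Here no equation for double commutators is needed: the second order
bound is the first order bound applied to \eqref{Ident}.

The missing term is lost in one of those equations. In \cite[\S3.5]{GJP}, the commutator
$[p_n^k,\partial_lV(x_m-x_{m'})]$, where $m'$ is the partner of $m$, is said to vanish
because $V$ is even. For $n=m$, however, it equals
$-i\hbar\,\partial_k\partial_lV(x_m-x_{m'})$. It produces the term $\lambda_2|B|_1$ in
\eqref{BrH}, which is how the third moment of $\hat V$ enters.

\section{Conclusion and Perspectives}

The quantum random batch method converges uniformly in $N$ and $\hbar$ for all the
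potentials considered in \cite{GJP}. It is of first order when $\hat V$ has three
moments, while no order larger than $\frac12$ holds for every potential with two.

The operator bound \eqref{General} contains more than Theorem~\ref{T-Main}. With
$B=J_m\Op_\hbar[\bar a]$, it gives \eqref{Main} for the marginal of each particle
separately. It also gives \eqref{Main}, with $5$ in place of $\Gamma_d$, for the metric
$d_\hbar$ of \cite[Definition~4.1]{GJP}, whose test operators satisfy $\|\delta A\|\le5$
and $\|\delta'\delta A\|\le5$. Batches of any size $b\ge2$ dividing $N$ require no change
in the proof, since the coupling $c_{mn}=1/(b-1)$ inside each batch is of the form
\eqref{Ham} and has mean $1/(N-1)$. Singular potentials, such as the Coulomb potential,
are outside the scope of Lemma~\ref{L-Bracket} and would need a different argument.

\end{document}
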